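\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\AK}{{\mathbb A}_K}
\newcommand{\AF}{{\mathbb A}_{K,\F}}
\newcommand{\Fi}{{F^\infty}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calL}{{\mathcal L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dv}{div}
\newcommand{\defi}[1]{\textsf{#1}}

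\title[Frobenius descent on subvarieties of constant abelian varieties]{Frobenius descent on symmetric powers of curves and on subvarieties of constant abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the adelic points surviving Frobenius descent on every closed subvariety of a constant abelian variety over a global function field $K$. For the image $W_2$ of the symmetric square of a constant curve $C$ in its Jacobian we list these points explicitly, which removes the gonality hypothesis from a theorem of Berg and Voloch. For every $d$ we give a necessary and sufficient condition on $C$ for the surviving points of $W_d$ to be, over every $K$, the sums of a global and a locally constant effective class. The condition holds if $C$ has genus greater than $d^2$ and is not a cover of degree at most $d$ of a curve of smaller positive genus. It can fail in genus $d^2$.
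\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a finite field $\F$, let $K$ be the function field of a curve over $\F$, and let $X$ be a closed subvariety of $A_K$. The powers of the Frobenius isogeny $F$ of $A$ pull back to torsors over $X$. The subject of this paper is the set $X(\AK)^\Fi$ of adelic points that survive all of them. It contains $X(K)$. When $X$ is defined over $\F$ it also contains the set $X(\AF)=\prod_v X(\F_v)$ of reduced adelic points, and the problem is to find what else it contains.

For a curve $C/\F$ of genus $g\ge 2$ in its Jacobian $J$, Creutz and Voloch proved that there is nothing else \cite[Theorem 1.2]{CV}, and this was extended to isotrivial curves in \cite[Theorem 4.11]{CPV}. Berg and Voloch \cite[Theorem 3.5]{BV} treated the image $X=W_2$ of $C^{(2)}$ in $J$. Assuming that $C$ has no $g^1_2$, $g^1_3$ or $g^1_4$, they proved that
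\begin{equation}\label{eq:BV}
X(\AK)^\Fi=X(K)\cup X(\AF)\cup\bigl(C(K)+C(\AF)\bigr).
\end{equation}
They also showed by examples that other surviving points occur on bielliptic curves' symmetric squares and on more general subvarieties. Their proof recovers a point from the tangent direction given by one step of the descent, so it needs a Gauss map that is close to injective. See \cite{Val} for the relation of that step to Brauer classes.

For general $X\subset A$, previous work has concerned the smaller set $X(\AK)\cap\overline{A(K)}$. It is determined in \cite{PV,Cre} for abelian varieties without isotrivial quotients, and in \cite{Sun} for isotrivial ones provided no translate of $X$ contains a constant curve. None of these results applies to a constant $X$ of positive dimension.

\subsection{Results for symmetric powers and for arbitrary subvarieties}
We describe $X(\AK)^\Fi$ with no hypothesis on $X$. If $X_{\overline K}$ contains no translate of a nonzero abelian subvariety of $A$, Theorem \ref{thm:general} says that
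\[
X(\AK)^\Fi=\{x\in X(\AK): Nx\in A(K)+A(\AF)\},
\]
where the integer $N\geq 1$ depends only on $A$, a projective embedding of it, and the degrees of equations for $X$. In general the theorem gives a finite union of similar sets, indexed by abelian subvarieties. One cannot always take $N=1$.

For the image $W_d$ of $C^{(d)}$ in $J$ the natural extension of \eqref{eq:BV} is
\begin{equation}\label{eq:Wd}
W_d(\AK)^\Fi=\bigcup_{e=0}^d\bigl(W_e(K)+W_{d-e}(\AF)\bigr).
\end{equation}
Theorem \ref{thm:powers} shows that \eqref{eq:Wd} holds for all $K$ if and only if the fibres of the difference maps of $C$ satisfy a finiteness condition, which we call $d$-rigidity. By Theorem \ref{thm:rigid}, a curve is $d$-rigid if its gonality exceeds $2d$. It is also $d$-rigid, whatever its gonality, if it has no map of any degree $m\ge1$ onto a curve of genus between $1$ and $\lfloor d/m\rfloor^2$. The value $\lfloor d/m\rfloor^2$ is attained by counterexamples for all $m\le d$.

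For $d=2$, Theorem \ref{thm:squares} lists the surviving points for every curve of genus at least $3$; in smaller genus $W_2=J$, and Lemma \ref{lem:A} applies. In particular, \eqref{eq:BV} holds for all $K$ exactly when $g\ge4$ and $C$ is geometrically neither bielliptic nor a canonical curve of genus $4$ on a smooth quadric (Corollary \ref{cor:BV}).

In place of the Gauss map we use all the descents at once, and show that the Zariski closure of a local component of a surviving point is a torsor under a subgroup of $A$. The argument with fields of definition behind this comes from Abramovich and Voloch \cite{AV}, and is also used in \cite{Sun}. Its conclusion is analogous to Kolchin's theory of $G$-primitives \cite[Ch.~VI]{Kol}. The genus bound is a count in the style of Castelnuovo, modelled on those made for abelian varieties in $W_d$ in \cite{AH,DF,KV}.

\section{Notation and Background}

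The field $\F$ has $q$ elements and characteristic $p$. Curves are smooth, projective and geometrically irreducible unless we say otherwise. Subvarieties are reduced but need not be irreducible. We write $K=\F(D)$ for a curve $D/\F$ and fix an algebraic closure $\Omega$ of $K$. Inside it, $K^s$ is the separable closure of $K$ and $k$ is the algebraic closure of $\F$. An $\Omega$-point of a variety over $\F$ or $k$ is \defi{constant} if it is a $k$-point.

\subsection{Adelic points and completions}
For a place $v$ of $K$, with completion $K_v$ and residue field $\F_v\subset K_v$, we fix a $K$-embedding of $\Omega$ in $\overline{K_v}$. For a projective variety $X$ the set $X(\AK)=\prod_vX(K_v)$ is compact, and a bar over a subset denotes its closure. If $X$ is defined over $\F$, then $X(\AF)=\prod_vX(\F_v)\subset X(\AK)$.

Let $M$ be the function field of a curve over a perfect field and $L$ one of its completions. Then $\bigcap_nL^{q^n}$ is the residue field, and $L/M$ is separable. By MacLane's criterion $M$ and $L^{q^n}$ are linearly disjoint over $M^{q^n}$. In particular $M\cap L^{q^n}=M^{q^n}$.

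\subsection{Frobenius descent}
Let $A/\F$ be an abelian variety and $F\colon A\to A$ its $q$-power Frobenius. For a field $L\supset\F$, the map $F^n$ is injective on $A(L)$ with image $A(L^{q^n})$. Let $\delta_n\colon A(L)\to H^1(L,\ker F^n)$ be the connecting map in flat cohomology. A point $(x_v)\in A(\AK)$ \defi{survives Frobenius descent} if, for every $n$, the family $(\delta_n(x_v))_v$ comes from a class in $H^1(K,\ker F^n)$. These points form the set $A(\AK)^\Fi$, and for closed $X\subset A_K$ we put $X(\AK)^\Fi=X(\AK)\cap A(\AK)^\Fi$.

Nothing changes if $F$ is replaced by a power, or by the tower of $p$-power Frobenius maps. So when we speak of all global function fields containing $\F$, we tacitly enlarge $\F$ to the constant field of the one under consideration.

\begin{lemma}\label{lem:A}
We have $A(\AK)^\Fi=\bigcap_{n}\bigl(A(K)+F^nA(\AK)\bigr)=\overline{A(K)}+A(\AF)$.
\end{lemma}

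\begin{proof}
The second set is clearly contained in the first. The Tate--Shafarevich group of a constant abelian variety is finite \cite{Mil}, so there is an $m$ such that $F^m$ kills every element of it that is killed by some power of $F$. Let $x$ survive, and let $\eta\in H^1(K,\ker F^{n+m})$ localize to $(\delta_{n+m}(x_v))_v$. The image of $\eta$ in $H^1(K,A)$ is locally trivial and killed by $F^{n+m}$, hence by $F^m$. Therefore $F^m\eta\in H^1(K,\ker F^n)$ equals $\delta_n(P)$ for some $P\in A(K)$. As $F^m\eta$ localizes to $(\delta_n(x_v))_v$, we get $x-P\in F^nA(\AK)$. This proves the first equality.

The group $A(K)/F^nA(K)$ is finite by the Mordell--Weil theorem. So $A(K)+F^nA(\AK)$ is closed, and it contains $\overline{A(K)}+A(\AF)$. Conversely, if $x$ lies in the second set, the nested nonempty compact sets $\overline{A(K)}\cap(x+F^nA(\AK))$ have a common point $y$. Then $x-y\in\bigcap_nF^nA(\AK)=A(\AF)$.
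\end{proof}

In particular the surviving points form a group, and homomorphisms of abelian varieties over $\F$ take surviving points to surviving points.

\begin{lemma}\label{lem:sat}
If $x\in A(\AK)$ and $Nx$ survives for some $N\ge1$, then $x$ survives. If $B\subset A$ is an abelian subvariety, then $B(\AK)\cap A(\AK)^\Fi=\overline{B(K)}+B(\AF)$.
\end{lemma}

\begin{proof}
The ring $\Z[F]/N$ is finite, so $F^a(1-F^b)\in N\Z[F]$ for some $a,b\ge1$. For each $n$ the point $F^a(1-F^{bn})x$ therefore survives, and so equals $P+F^{a+n}y$ with $P\in A(K)$ and $y\in A(\AK)$. Then $P\in A(K)\cap A(K_v^{q^a})=F^aA(K)$. Cancelling $F^a$ gives $x\in A(K)+F^nA(\AK)$, which proves the first statement. For the second, Poincar\'e reducibility gives a homomorphism $A\to B$ that restricts to multiplication by some $N\ge1$ on $B$. Apply it, and then use the first statement and Lemma \ref{lem:A} for $B$.
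\end{proof}

\subsection{Divisor classes}
Throughout, $C/\F$ is a curve of genus $g\ge1$ with Jacobian $J$. Gonality, and the words hyperelliptic and bielliptic, refer to $C_k$. We write $W_d\subset\Pic^d_C$ for the variety of effective classes, so that $W_0=\{0\}$ and $W_1=C$, and $W^1_d$ for the locus where $h^0\ge2$. A rational class of degree one identifies $\Pic^d_C$ with $J$. By Lemma \ref{lem:A}, its choice does not affect $W_d(\AK)^\Fi$.

Two divisors or classes on $C_\Omega$, possibly of different degrees, are \defi{congruent}, written $\equiv$, if their difference has constant class.

\begin{lemma}\label{lem:minus}
Let $i\ge0$, $0\le j\le g-1$ and $a\in\Pic^{j-i}_C(k)$. If $a+W_i\subset W_j$, then $a$ is effective.
\end{lemma}

\begin{proof}
If $h^0(a)=0$, then $h^1(a)=g-1-j+i\ge i$. Adding $i$ general points lowers $h^1$ by $i$, and so leaves $h^0$ equal to $0$.
\end{proof}

A nonconstant point $z\in C(\Omega)$ is Zariski dense in $C_k$. So for $g\ge2$ the case $i=j=1$ shows that $z$ is congruent to no other point of $C(\Omega)$. For the same reason, if $L$ is a constant class, then $L-[z]$ is effective if and only if $h^0(L)\ge2$.

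\section{Frobenius Descent Obstruction}

\subsection{The subgroup attached to an adelic point}
The following proposition is the arithmetic input to all our theorems.

\begin{prop}\label{prop:H}
Let $x=(x_v)\in A(\AK)^\Fi$. There is a smooth closed subgroup $H\subset A$, defined over $\F$, with the following properties.
\begin{enumerate}
\item The image of $x$ in $A'=A/H$ lies in $A'(K)+A'(\AF)$.
\item For every $v$, a closed subvariety of $A_K$ that contains $x_v$ contains $x_v+H$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $A$ in a projective space over $\F$, and put $K'=Kk$. For a place $w$ of $K'$ above $v$, let $L_w\supset K_v$ be the completion and $x_w\in A(L_w)$ the image of $x_v$. Let $V_w\subset A_{K'}$ be the Zariski closure of $x_w$, and put
\[
H_w=(V_w)_{L_w}-x_w\subset A_{L_w}.
\]
This scheme is reduced, because $L_w/K'$ is separable. By Lemma \ref{lem:A} there are points $P_n\in A(K)$, independent of $w$, such that $z_{n,w}=x_w-P_n\in A(L_w^{q^n})$.

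\emph{Step 1: $H_w$ is defined over $k$.} The homogeneous ideal of $V_w-P_n$ is spanned by the forms over $K'$ that vanish at $z_{n,w}$. Write such a form as $\sum b_if_i$, where the $b_i$ are a basis of $K'$ over $K'^{q^n}$ and the $f_i$ have coefficients in $K'^{q^n}$. By linear disjointness each $f_i$ vanishes at $z_{n,w}$. Thus $V_w-P_n$ is defined over $K'^{q^n}$, and $H_w=(V_w-P_n)_{L_w}-z_{n,w}$ is defined over $L_w^{q^n}$. The reduced echelon basis of each graded piece of the ideal of $H_w$ therefore has coefficients in $\bigcap_nL_w^{q^n}=k$. From now on we regard $H_w$ as a subvariety of $A_k$.

\emph{Step 2: $H_w$ is a subgroup.} It contains $0$. If $c\in H_w(k)$, then the $K'$-variety $V_w-c$ contains $x_w$, so it contains $V_w$. Hence $H_w+c\subset H_w$. A submonoid of the torsion group $A(k)$ is a subgroup, so $H_w$ is a smooth subgroup of $A_k$.

\emph{Step 3: $H_w$ does not depend on $w$.} Let $\rho\colon A_k\to A'=A_k/H_w$ be the quotient map. The image of $V_w$ becomes the reduced point $\rho(x_w)$ over $L_w$, so $Q:=\rho(x_w)$ lies in $A'(K')$. Moreover
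\[
Q-\rho(P_n)=\rho(z_{n,w})\in A'(K')\cap A'(L_w^{q^n})=A'(K'^{q^n}).
\]
For any other place $w'$ it follows that $\rho(x_{w'})-Q=\rho(z_{n,w'})-(Q-\rho(P_n))$ lies in $A'(L_{w'}^{q^n})$ for all $n$. Hence
\begin{equation}\label{eq:const}
\rho(x_{w'})\in Q+A'(k).
\end{equation}
In particular $\rho(x_{w'})$ is a $K'$-point. So $V_{w'}$ lies in a fibre of $\rho$, and $H_{w'}\subset H_w$. By symmetry all the $H_w$ are equal to one group $H$.

\emph{Step 4: descent to $\F$.} Let $\sigma$ be the Frobenius generator of $\Gal(K'/K)=\Gal(k/\F)$. It extends to a $K_v$-isomorphism $L_w\to L_{\sigma w}$, which takes $x_w$ to $x_{\sigma w}$ and $H_w$ to $H_{\sigma w}$. So $H$, $A'$ and $\rho$ are defined over $\F$, and $\sigma Q-Q\in A'(k)$ by \eqref{eq:const}. By Lang's theorem $\sigma Q-Q=\sigma c-c$ for some $c\in A'(k)$, and then $P=Q-c\in A'(K)$. By \eqref{eq:const} again, each $\rho(x_v)-P\in A'(K_v)$ is algebraic over $\F$, so it lies in $A'(\F_v)$. This proves (1). Property (2) holds because $(V_w)_{L_w}=x_w+H$.
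\end{proof}

For an abelian subvariety $B$, let $X_B=\{a: a+B\subset X\}$. This is a closed subvariety of $X$, since it is the intersection of the translates $X-b$ with $b\in B(k)$.

\begin{lemma}\label{lem:alt}
Let $X\subset A_K$ be closed and $x\in X(\AK)^\Fi$. Either $x\in X_B(\AK)$ for some nonzero abelian subvariety $B\subset A$, or all the $x_v$ lie in $X(K^s)$ and belong to a single Galois-stable coset of $A(k)$.
\end{lemma}

\begin{proof}
If the group $H$ of Proposition \ref{prop:H} has positive dimension, take $B=H^0$. Otherwise $A\to A'$ is an \'etale isogeny, and there is a $P\in A'(K)$ such that every $x_v$ maps into $P+A'(k)$. The preimage of this set is a Galois-stable coset of $A(k)$ in $A(K^s)$.
\end{proof}

The group $H$ can be finite without being trivial.

\begin{example}\label{ex:div}
Take $D=C$, let $P\in J(K)$ be an Abel--Jacobi embedding, and let $\ell\ne p$ be prime. The kernel of reduction in $J(K_v)$ is a pro-$p$ group, so it contains a unique $x_v$ with $\ell x_v=P-P(v)$. The point $x=(x_v)$ survives by Lemma \ref{lem:sat}. Suppose that $Nx\in Q+J(\AF)$ with $Q\in J(K)$. Then $NP-\ell Q$ is constant, so $N\in\ell\End(J)$ and $\ell\mid N$. In particular $x\notin J(K)+J(\AF)$.
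\end{example}

\subsection{Frobenius descent on the symmetric powers of a curve}
By Lemma \ref{lem:alt}, we need to know when two effective divisors of degree at most $d$ are congruent.

\begin{definition}
Let $d\geq 1$. The curve $C$ is \defi{$d$-rigid} if, for every $a\in\Pic(C_k)$, only finitely many classes $[E]$ occur in expressions $a=[E']-[E]$, where $E$ and $E'$ are disjoint effective divisors on $C_k$ of degree at most $d$.
\end{definition}

Call $(E,E')$ a \defi{bad pair} if $E$ and $E'$ are disjoint congruent effective divisors on $C_\Omega$ of degree at most $d$, they contain no constant point, and $[E]$ is nonconstant. For fixed $a$, the classes $[E]$ in the definition form a constructible set over $k$, which is infinite if and only if it has a nonconstant $\Omega$-point. Deleting constant points does not change a congruence class. Hence $C$ is $d$-rigid if and only if it has no bad pair.

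\begin{lemma}\label{lem:least}
Let $C$ be $d$-rigid.
\begin{enumerate}
\item Suppose a congruence class contains effective divisors of degree at most $d$. Then one of them, $Y$, is contained in all the others. The class meets $W_d(\Omega)$ in $[Y]+W_{d-e}(k)$, where $e=\deg Y$.
\item $(W_d)_k$ contains no translate of a nonzero abelian subvariety of $J_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be an effective divisor of least degree in the class, let $E$ be another of degree at most $d$, and put $G=\min(Y,E)$. The divisors $Y-G$ and $E-G$ are disjoint and congruent, so their classes are constant. Thus $G\equiv Y$, and $G=Y$ by minimality. The class of $E-Y$ is constant and effective, which gives the last assertion.

(2) Otherwise let $j\le d$ be minimal such that $W_j$ contains such a translate $a+B$. Choose a nonconstant $u\in(a+B)(\Omega)$. Since $C$ is $j$-rigid, (1) gives $u+B(k)\subset[Y]+W_{j-e}(k)$ with $e\ge1$. Then $W_{j-e}$ contains a translate of $B$, a contradiction.
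\end{proof}

\begin{theorem}\label{thm:powers}
Let $C/\F$ be a curve of genus $g\ge1$, and let $d\ge1$. The equality
\[
W_d(\AK)^\Fi=\bigcup_{e=0}^d\bigl(W_e(K)+W_{d-e}(\AF)\bigr)
\]
holds for every global function field $K\supset\F$ if and only if $C$ is $d$-rigid.
\end{theorem}

\begin{proof}
The right side is always contained in the left, by Lemma \ref{lem:A}. Let $C$ be $d$-rigid and $x\in W_d(\AK)^\Fi$. By Lemmas \ref{lem:alt} and \ref{lem:least}(2), the $x_v$ are $K^s$-points in one Galois-stable congruence class. Let $Y$ be the least divisor in this class, and $e$ its degree. Being unique, $Y$ is fixed by $\Aut(\Omega/K)$. Its class differs from $x_v$ by a constant, so it is a $K^s$-point. Hence $[Y]\in W_e(K)$. Finally $x_v-[Y]$ is a $K_v$-point lying in $W_{d-e}(k)$, so it lies in $W_{d-e}(\F_v)$.

Conversely, assume the equality for all $K$. Then $d\le g-1$, since otherwise $W_d=J$ and Example \ref{ex:div} contradicts it. We first prove the following.

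\smallskip
$(*)$ \emph{If $u\in W_d(\Omega)$, there is an effective class $y\equiv u$ such that $y'-y$ is effective for every effective class $y'\equiv u$ of degree at most $d$.}
\smallskip

Enlarge $K$ so that $u\in W_d(K)$. The set of $c\in J(k)$ with $u+c\in W_d$ is countable, and each of its elements is rational over infinitely many $\F_v$. So we can choose elements $c_v\in J(\F_v)$ of this set in such a way that every element occurs. The adelic point $(u+c_v)_v$ survives, so it lies in $y+W_{d-e}(\AF)$ for some $e$ and some $y\in W_e(K)$. Thus every point of $W_d(\Omega)$ congruent to $u$ lies in $y+W_{d-e}(k)$. If $y'$ is as in $(*)$ and has degree $e'$, this gives $(y'-y)+W_{d-e'}\subset W_{d-e}$. Now $(*)$ follows from Lemma \ref{lem:minus}.

Next we show that $C_k$ has only finitely many base-point-free classes of degree at most $d$. We may assume that $W^1_{d+1}$ is nonempty. Apply $(*)$ to the congruence class of $-[z]$, where $z\in C(\Omega)$ is nonconstant, and write $y=L_0-[z]$. Then $L_0$ is a constant class with $h^0(L_0)\ge2$, and $L-L_0$ is effective for every constant class $L$ with $\deg L\le d+1$ and $h^0(L)\ge2$.

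If $h^0(L)\ge r+1\ge2$, we may apply this to $L-G$ for every effective $G$ of degree $r-1$, which gives $h^0(L-L_0)\ge r$. By induction $L-rL_0$ is effective. Take $r=h^0(L)-1$. As $h^0(rL_0)\ge r+1$, an effective divisor in the class $L-rL_0$ is contained in the fixed part of $|L|$. So a base-point-free $L$ is a multiple of $L_0$, which proves the finiteness. The base-point-free locus is constructible, so every base-point-free class of degree at most $d$ on $C_\Omega$ is constant.

Now suppose that $(E,E')$ is a bad pair. Take $y$ as in $(*)$ for its congruence class, and an effective divisor $Y$ in the class $y$. Then $Y\ne0$, as $y$ is nonconstant. The fixed part $E_0$ of $|E|$ is congruent to $E$ by the previous paragraph, so $[E_0]-y$ is effective. Since $h^0(E_0)=1$, this forces $Y\le E_0\le E$. In the same way $Y\le E'$, which contradicts disjointness.
\end{proof}

\subsection{A genus bound for curves that are not rigid}\label{subsec:genus}
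Let $(E,E')$ be a bad pair. We spread it out over a smooth irreducible affine curve $T/k$ with $k(T)\subset\Omega$, so that the points of $E$ and $E'$ become nonconstant morphisms $T\to C_k$. After enlarging $k(T)$ and shrinking $T$, there are a divisor $G$ on $C_k$ and a rational function $f$ on $T\times C_k$ with divisor $E'-E+T\times G$. A subscript $t\in T(k)$ will denote restriction to $\{t\}\times C_k$. The functions $h_{t,s}=f_t/f_s$ satisfy
\begin{equation}\label{eq:h}
\dv h_{t,s}=(E_s+E'_t)-(E_t+E'_s).
\end{equation}

\begin{prop}\label{prop:genus}
Let $(E,E')$ be a bad pair. There is a morphism of curves $\pi\colon C_k\to C'$, of some degree $m\ge1$, such that $E$ and $E'$ are pulled back from $C'_\Omega$ and $1\le g(C')\le\lfloor d/m\rfloor^2$.
\end{prop}

\begin{proof}
Fix $o\in T(k)$ and divide $f$ by $f_o$, so that $f_o=1$. The $f_t$ are not all constant, by \eqref{eq:h}. They generate the function field of a curve $C'$, which comes with a map $\pi\colon C_k\to C'$ of some degree $m$. Let $b_1=1,b_2,\dots,b_m$ be a basis of $k(C)$ over $k(C')$, and write $f=\sum\phi_ib_i$ with $\phi_i\in k(T\times C')$. For $i\ge2$ the function $\phi_i$ vanishes on almost every $\{t\}\times C'$, so it is zero. Hence $f\in k(T\times C')$.

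It follows that $E$ and $E'$ are the pullbacks of the nonconstant parts of the divisors of poles and zeros of $f$ on $C'_\Omega$. These have degree at most $n=\lfloor d/m\rfloor$, and $g(C')\ge1$ because $[E]$ is nonconstant. Replacing $C$ by $C'$, we may assume that the $f_t$ generate $k(C)$ and that $\deg E,\deg E'\le n$. We must show that $g\le n^2$.

We claim that the following hold for all $(t,s,u)$ in a dense open subset $U$ of $T^3$.
\begin{enumerate}
\item[(i)] The six divisors $E_t,E'_t,E_s,E'_s,E_u,E'_u$ are pairwise disjoint.
\item[(ii)] The function $h_{t,s}$ takes distinct values at distinct points of the support of $E_u+E'_u$, and $dh_{t,s}$ vanishes at none of them.
\end{enumerate}
This is clear for (i). For (ii), choose $o_1,\dots,o_r\in T(k)$ such that the functions $f_{o_i}=h_{o_i,o}$ generate $k(C)$. They define an immersion of a dense open set $C^\circ\subset C_k$ in affine space, and we may assume that $C^\circ$ misses $E_\tau+E'_\tau$ for $\tau=o,o_1,\dots,o_r$. Consider the open set of triples for which the distinct morphisms occurring in $E+E'$ take distinct values at $u$, all in $C^\circ$ and outside $E_t+E'_t+E_s+E'_s$. On this set, (ii) is a finite list of open conditions, one for each of these morphisms and one for each pair of them. Each condition holds at $(o_i,o,u)$ for some $i$. The claim follows, as $T^3$ is irreducible.

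For $R$ large, choose $t_1,s_1,\dots,t_R,s_R\in T(k)$ so that any three of them, in any order, give a point of $U$. Put
\[
\Sigma_{i,j}=\sum_{a\le i}E_{t_a}+\sum_{b\le j}E'_{s_b}.
\]
We follow $h^1$ along the chain $0\le\Sigma_{1,0}\le\Sigma_{1,1}\le\Sigma_{2,1}\le\dots\le\Sigma_{R,R}$. It starts at $g$ and ends at $0$, and the first step lowers it by at most $n$. Each later step goes from $\Sigma$ to $\Sigma+\Delta$, where for some $i\ge1$
\[
(\Sigma,\Delta)=(\Sigma_{i,i-1},E'_{s_i})\quad\text{or}\quad(\Sigma,\Delta)=(\Sigma_{i,i},E_{t_{i+1}}).
\]
Put $h=h_{t_i,s_i}$ in the first case and $h=h_{t_{i+1},s_i}$ in the second. Write $\Delta=z_1+\dots+z_e$, with repetitions allowed. For $0\le l<\min(i,e)$, the function
\[
h\cdot\prod_{a=1}^l\bigl(h_{t_a,s_a}-h_{t_a,s_a}(z_a)\bigr)
\]
lies in $H^0(\Sigma+\Delta)$ by \eqref{eq:h}. By (i) and (ii), the part of its polar divisor supported on $\Delta$ is exactly $z_{l+1}+\dots+z_e$. As $\Sigma$ is disjoint from $\Delta$, these functions are linearly independent modulo $H^0(\Sigma)$. So this step raises $h^0$ by at least $\min(i,e)$, and lowers $h^1$ by at most $\max(n-i,0)$. Summing over all steps gives
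\[
g\le n+2\sum_{i=1}^{n-1}(n-i)=n^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rigid}
The curve $C$ is $d$-rigid, and so satisfies \eqref{eq:Wd} for every $K$, in each of the following cases.
\begin{enumerate}
\item There is no $m\ge1$ for which $C_k$ has a map of degree $m$ onto a curve of genus $g'$ with $1\le g'\le\lfloor d/m\rfloor^2$.
\item $C_k$ has only finitely many base-point-free classes of degree at most $2d$. This holds if $C$ has gonality greater than $2d$, or if $C$ is hyperelliptic and $g\ge2d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (1) follows from Proposition \ref{prop:genus}. For (2), suppose there is a bad pair. For general $(t,s)$, the divisors $E_t+E'_s$ and $E_s+E'_t$ are disjoint, and they are linearly equivalent by \eqref{eq:h}. So their class is base-point-free. It has degree at most $2d$ and takes infinitely many values, because $[E]$ is nonconstant. This is a contradiction. On a hyperelliptic curve, a nonzero base-point-free class of degree at most $g$ is special, so it is a multiple of the $g^1_2$.
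\end{proof}

For $d=1$, case (1) gives the theorem of Creutz and Voloch. For $d=2$, case (2) contains that of Berg and Voloch. The next example shows that the bound in Proposition \ref{prop:genus} is attained.

\begin{example}\label{ex:sharp}
Let $1\le m\le d$ and $n=\lfloor d/m\rfloor$. Let $C'\subset\PP^1\times\PP^1$ be a curve of bidegree $(n+1,n+1)$, so that $g(C')=n^2$. Write the fibres of the two projections through a nonconstant point $z\in C'(\Omega)$ as $z+E$ and $z+E'$. The two rulings through $z$ meet in a reduced point, so $E$ and $E'$ are disjoint. Both are congruent to $-z$. They pull back to a bad pair on any cover $C_k\to C'$ of degree $m$, since pullback on Jacobians has finite kernel. So \eqref{eq:Wd} fails for such a $C$ over some $K$. In particular it fails for some curves of genus $d^2$, for every $d$.
\end{example}

\begin{remark}\label{rem:2d}
A $d$-rigid curve has $g\ge2d$, so the range for hyperelliptic curves is also optimal. Indeed, if $2d>g$, choose $e,e'\le\min(d,g)$ with $e+e'=g+1$. The pairs of disjoint divisors with $h^0=1$ form a dense open subset of $C^{(e)}\times C^{(e')}$, on which the difference map has infinite fibres for dimension reasons. Within one fibre, $[E]$ determines the pair.
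\end{remark}

\subsection{Frobenius descent on the symmetric square of any curve}
In this subsection $g\ge3$ and $X=W_2$. We determine all the congruence classes on $X$. The description of elliptic curves in $W_2$ that comes out of this is known \cite{HS,AH}. The case $g=3$ is closely related to the analysis of reducible intersections of theta divisors in \cite{Deb}.

\begin{lemma}\label{lem:classes}
Let $y\in X(\Omega)$ be nonconstant, and let $S=\{y'\in X(\Omega):y'\equiv y\}$. One of the following holds.
\begin{enumerate}
\item[(a)] $S=\{y\}$, or else $g=3$ and $S$ has two elements.
\item[(b)] $S=[z]+C(k)$ for some $z\in C(\Omega)$.
\item[(c)] $C$ is nonhyperelliptic of genus $3$ or $4$, and $S=W^1_3(k)-[z]$ for some $z\in C(\Omega)$.
\item[(d)] $y$ is the class of a fibre of a double cover $\pi\colon C_k\to C'$ with $g(C')=1$, and $S=y+\pi^*\Pic^0_{C'}(k)$.
\end{enumerate}
\end{lemma}

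\begin{proof}
If $y\equiv[z]$ for a point $z$, then (b) holds by Lemma \ref{lem:minus} with $i=1$ and $j=2$. If $y\equiv-[z]$, then $S=W^1_3(k)-[z]$ by the remark following that lemma, so (c) holds provided $C$ is nonhyperelliptic of genus $3$ or $4$.

Assume that $y$ is not congruent to a point and that $S\ne\{y\}$. Since $W^1_2$ has at most one point, each element of $S$ is the class of a unique effective divisor. These divisors contain no constant point. They are pairwise disjoint, because distinct nonconstant points are not congruent. Write $y=[E]$, and let $[E']$ be any other element of $S$. Then $(E,E')$ is a bad pair for $d=2$.

Let $M\subset k(C)$ be the field of functions that are constant on the length two scheme $E$, that is, the preimage of $\Omega$ under $k(C)\to H^0(\calO_E)$. It is a proper subfield. So if $E$ is a fibre of a double cover $\pi\colon C_k\to C'$, then $k(C')=M$, and $\pi$ depends only on $E$. To prove (d) it is therefore enough to show that, for each $E'$, the classes $[E]$ and $[E']$ are those of two fibres of one double cover of a curve of genus one. Indeed, $\pi^*$ has finite kernel, so the fibres congruent to $E$ are those with class in $y+\pi^*\Pic^0_{C'}(k)$.

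\emph{Case $g\ge5$.} Proposition \ref{prop:genus} gives $m=2$ and $g(C')=1$, so (d) holds.

\emph{Case $g=4$.} By Theorem \ref{thm:rigid}(2), $C$ is not hyperelliptic, so it is a canonical sextic in $\PP^3$. In the notation of \S\ref{subsec:genus}, let $\lambda_t$ and $\lambda'_s$ be the lines spanned by $E_t$ and $E'_s$. For general $(t,s)$, the divisor $E_t+E'_s$ moves by \eqref{eq:h}, so it lies in a plane by Riemann--Roch. Hence $\lambda_t$ meets $\lambda'_s$ for general $(t,s)$, and therefore for all $(t,s)$. Each of the two families of lines covers all but finitely many points of $C$.

Suppose two of the $\lambda_t$ are skew. Then three general ones are pairwise skew, and lie in one ruling of a smooth quadric. Every $\lambda'_s$ meets all three, so it belongs to the other ruling. Thus $C$ lies on the quadric, and $E'$ is contained in a member of the $g^1_3$ cut out by that ruling. So $y\equiv-[z]$ for some $z$, and (c) holds. The same argument applies if two of the $\lambda'_s$ are skew.

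Otherwise any two of the lines meet. They are not coplanar, so they all pass through one point. Projection from this point gives a map $\pi\colon C_k\to C'$ of some degree $m$, where $C'$ is the normalization of a plane curve of degree between $2$ and $6/m$. Each of $E$ and $E'$ is contained in a fibre, so $m\ge2$. If $m=3$, then $C'$ is a conic, $y\equiv-[z]$, and (c) holds. If $m=2$, then $E$ and $E'$ are fibres and $g(C')\le1$. As $y$ is nonconstant, $g(C')=1$. So (d) holds unless (c) does.

\emph{Case $g=3$.} Let $\omega$ be the canonical class. The class $L=[E]+(\omega-[E'])$ is constant, has degree $4$, and differs from $\omega$, so $h^0(L)=2$. Since $\omega-[E']$ is effective, $E$ is contained in a member of $|L|$. The base points of $|L|$ are constant, so $E$ is contained in a fibre of the associated map $\phi_L\colon C_k\to\PP^1$. Hence $M=k(C')$ for a curve $C'$, and $\phi_L$ factors through the map $\pi\colon C_k\to C'$. The map $\pi$ depends only on $E$, has a fibre containing $E$, and has degree $m\in\{2,3,4\}$.

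If $m=4$, then $C'=\PP^1$ and $L=\pi^*\calO(1)$. This determines $[E']$, so (a) holds. If $m=3$, then $C'=\PP^1$ and $y\equiv-[z]$. A curve of genus $3$ with a base-point-free $g^1_3$ is not hyperelliptic, so (c) holds.

Let $m=2$. Then $E$ is a fibre, so $g(C')\ge1$, and $L=\pi^*L'$ for a $g^1_2$ class $L'$ on $C'$. If $\pi$ is inseparable, it is the relative Frobenius, $C$ is hyperelliptic, and $L$ is twice its $g^1_2$. If $\pi$ is separable and $g(C')\ge2$, then $g(C')=2$, the map $\pi$ is \'etale, and $L'$ is canonical. Both cases give $L=\omega$, which is false. So $g(C')=1$. Then $\omega=\pi^*(\det\pi_*\calO_C)^{-1}$ is a pullback. Hence $[E']=[E]+\omega-L$ is the pullback of a class of degree one, so it is the class of a fibre. Thus (d) holds.
\end{proof}

Each case contributes to the descent set. Let $\Gamma$ run over the curves in $X$, defined over $\F$, that are translates of an elliptic curve $B_\Gamma\subset J$, and put
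\begin{align*}
Z&=C(K)+C(\AF),\\
Z_{\rm ell}&=\textstyle\bigcup_\Gamma\bigl(\overline{\Gamma(K)}+B_\Gamma(\AF)\bigr),\\
Z_{\rm tri}&=W^1_3(\AF)-C(K),\\
Z_{\rm pair}&=\textstyle\bigcup_{y,y'}\prod_v\{y,y'\},
\end{align*}
where the last union is over $y,y'\in X(K)$ with $y-y'\in J(\F)$.

\begin{theorem}\label{thm:squares}
Let $C/\F$ be any curve of genus $g\ge3$, and let $X=W_2$. Then
\[
X(\AK)^\Fi=X(K)\cup X(\AF)\cup Z\cup Z_{\rm ell}\cup
\begin{cases}
\emptyset&\text{if }g\ge5,\\
Z_{\rm tri}&\text{if }g=4,\\
Z_{\rm tri}\cup Z_{\rm pair}&\text{if }g=3.
\end{cases}
\]
Every curve $\Gamma$ consists of the classes of the fibres of a map of degree two from $C_k$ to a curve of genus one. In particular $Z_{\rm ell}$ is empty unless $C$ is bielliptic.
\end{theorem}

\begin{proof}
All the sets on the right lie in $X(\AK)$, and they survive by Lemma \ref{lem:A}.

Suppose $B\subset J$ is a nonzero abelian subvariety with $X_B\ne\emptyset$. Take $a\in X_B(k)$ and a nonconstant $u\in B(\Omega)$, and apply Lemma \ref{lem:classes} to $y=a+u$. We have $S-u\supset X_B(k)\supset a+B(k)$. On a nonhyperelliptic curve, $W^1_3$ is finite if $g=4$ and equals $\omega-C$ if $g=3$. So in cases (a), (b) and (c), the set $S-u$ is finite or consists of the $k$-points of a curve isomorphic to $C$, and it cannot contain $a+B(k)$. Therefore (d) holds, $B=\pi^*\Pic^0_{C'}$, and $X_B=a+B$ is the curve of fibres of $\pi$. This proves the assertion about the curves $\Gamma$, and shows that $X_B$ is one of them.

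Each $\Gamma$ has an $\F$-point by Lang's theorem. So Lemma \ref{lem:sat} shows that a surviving point in $\Gamma(\AK)$ lies in $Z_{\rm ell}$.

Now let $x\in X(\AK)^\Fi$. By Lemma \ref{lem:alt} and the above, we may assume that all the $x_v$ lie in one Galois-stable congruence class $S\subset X(K^s)$. If its points are constant, then $x\in X(\AF)$. Otherwise we go through the cases of Lemma \ref{lem:classes}.

In case (a), $x$ is global if $S$ has one element. If $S$ has two, they are defined over a separable extension of $K$ of degree at most $2$. Every place $v$ splits in it, because $x_v\in S$. By the Chebotarev density theorem the extension is trivial, and so $x\in Z_{\rm pair}$.

In cases (b) and (c), the point $z$ is determined by $S$, since it is congruent to no other point. It is a $K^s$-point, because $\pm[z]$ differs from $x_v$ by a constant. Hence $z\in C(K)$. The constant classes $x_v\mp[z]$ are then $\F_v$-rational, so $x\in Z$ in case (b) and $x\in Z_{\rm tri}$ in case (c).

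In case (d), the curve of fibres of $\pi$ is the Zariski closure in $X_k$ of each point of $S$. As $S$ is Galois-stable, this curve is defined over $\F$. It contains every $x_v$, so $x\in Z_{\rm ell}$.
\end{proof}

\begin{cor}\label{cor:BV}
Let $C/\F$ be a curve of genus $g\ge1$. The equality \eqref{eq:BV} holds for every global function field $K\supset\F$ if and only if $g\ge4$ and $C_k$ is neither bielliptic nor a canonical curve of genus $4$ on a smooth quadric.
\end{cor}

\begin{proof}
By Theorem \ref{thm:powers} we must decide when $C$ is $2$-rigid. The conditions are necessary by Remark \ref{rem:2d} and Example \ref{ex:sharp}, as every curve of genus one over $k$ has a model of bidegree $(2,2)$. Conversely, let $g\ge4$ and suppose there is a bad pair. Adding distinct constant points if necessary, we get disjoint divisors of degree $2$ whose classes are distinct elements of one set $S$ as in Lemma \ref{lem:classes}. So (a) does not hold. Nor does (b), in which both divisors would contain $z$. In case (c) the curve has genus $4$ and two distinct $g^1_3$'s, so its quadric is smooth. In case (d) it is bielliptic.
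\end{proof}

\subsection{Frobenius descent on arbitrary subvarieties}
We return to a closed subvariety $X\subset A_K$, which may be singular, reducible or nonconstant. It remains to make Proposition \ref{prop:H} uniform in the point $x$. We use the familiar fact, going back to Bogomolov \cite{Bog}, that the subgroups belonging to maximal cosets in $X$ have bounded degree.

\begin{theorem}\label{thm:general}
Let $A\subset\PP^r_\F$ be an abelian variety and $\nu\ge1$ an integer. There are an integer $N\ge1$ and a finite set $\mathcal B$ of abelian subvarieties of $A$ with the following property. For every global function field $K$ with constant field $\F$, and every closed subvariety $X\subset A_K$ cut out as a set by forms of degree at most $\nu$,
\[
X(\AK)^\Fi=\bigcup_{B\in\mathcal B}\bigl\{x\in X_B(\AK):Nx\in A(K)+\overline{B(K)}+A(\AF)\bigr\}.
\]
In particular, if $X_\Omega$ contains no translate of a nonzero abelian subvariety of $A$, then
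\[
X(\AK)^\Fi=\{x\in X(\AK):Nx\in A(K)+A(\AF)\}.
\]
\end{theorem}

\begin{proof}
For any $N$ and $\mathcal B$, the right side is contained in the left by Lemmas \ref{lem:A} and \ref{lem:sat}.

Put $\calL=\calO_A(\nu)$. Let $\mathcal G$ be the set of smooth closed subgroups of $A$ whose underlying set is the common zero locus of a subset of $H^0(A,\calL^2)$. It is finite because $H^0(A,\calL^2)$ is a finite set, and it contains the trivial group. Let $\mathcal B=\{G^0:G\in\mathcal G\}$. For $G\in\mathcal G$, let $\rho_G\colon A\to A/G$ be the quotient map. By Poincar\'e reducibility there are an integer $N\ge1$ and homomorphisms $s_G\colon A/G\to A$ with $\rho_Gs_G=N$ for all $G\in\mathcal G$. The homomorphism $r_G=N-s_G\rho_G$ maps $A$ into $G$, and hence into $G^0$.

Let $x\in X(\AK)^\Fi$, and let $H$ be the group of Proposition \ref{prop:H}. The closed set $Y=\bigcap_{h\in H(k)}(X-h)$ is stable under Galois and under translation by $H(k)$. It contains every $x_v$, by part (2) of that proposition. Put
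\[
G=\{c\in A(k):Y+c\subset Y\}=A(k)\cap\bigcap_{y\in Y(\Omega)}(X-y).
\]
The two descriptions agree because $Y+c$ is stable under $H(k)$, and $Y$ is the largest subset of $X$ with this property. By the first, $G$ is a Galois-stable submonoid of $A(k)$, hence a subgroup, and it contains $H(k)$.

We claim that $G$ is the set of $k$-points of a member of $\mathcal G$. Let $t_y$ denote translation by $y$. The set $X-y$ is cut out by sections of $t_y^*\calL$. The bundle $t_{-y}^*\calL$ is globally generated, and $t_y^*\calL\otimes t_{-y}^*\calL\simeq\calL^2$ by the theorem of the square. So $X-y$ is cut out by elements of $H^0(A,\calL^2)\otimes\Omega$. Expanding these in a $k$-basis of $\Omega$, we see that $G$ is cut out in $A(k)$ by elements of $H^0(A,\calL^2)\otimes k$. The space of all such elements vanishing on $G$ is Galois-stable, so it has a basis over $\F$. This proves the claim.

Regard $G$ as a member of $\mathcal G$, and put $B=G^0$. Then $Y\subset X_B$, so $x\in X_B(\AK)$. Since $H\subset G$, Proposition \ref{prop:H}(1) gives $s_G\rho_G(x)\in A(K)+A(\AF)$. The point $r_G(x)$ survives on $B$, so it lies in $\overline{B(K)}+B(\AF)$ by Lemma \ref{lem:A}. The sum of these two points is $Nx$.
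\end{proof}

\begin{example}
The integer $N$ cannot be omitted, or chosen independently of $\nu$, even for constant surfaces containing no translate of a nonzero abelian subvariety. Let $C$ be hyperelliptic of genus at least $4$, let $\ell\ne p$ be prime, and let $X\subset J$ be the preimage of $C-C$ under multiplication by $\ell$. The surface $C-C$ is a translate of $W_2$, so $X$ contains no such translate, by Theorem \ref{thm:rigid}(2) and Lemma \ref{lem:least}(2). The point $x$ of Example \ref{ex:div} lies in $X(\AK)^\Fi$, and it forces $\ell\mid N$.
\end{example}

\subsection{Relation to the Brauer--Manin obstruction}
For a constant abelian variety one has $A(\AK)^{\Br}=\overline{A(K)}$ \cite[Proposition 2.2]{CV}. By functoriality and Lemma \ref{lem:A}, it follows that $X(\AK)^{\Br}\subset X(\AK)^\Fi$. So Theorems \ref{thm:powers}, \ref{thm:squares} and \ref{thm:general} restrict the shape of every point of the Brauer set. They do not say which of the listed points also survive \'etale descent, and we make no claim about that question.

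\end{document}
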